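# On unconditional bases in nonatomic Banach lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalton and Wojtaszczyk proved that a Banach space $Y$ with an unconditional basis is isomorphic to an order-continuous nonatomic Banach lattice exactly when it is isomorphic to $Y(\ell_2)$. We give a short proof which does not use Grothendieck's inequality. It rests on a single estimate, obtained from the scalar Khintchine inequality.

## 1. Introduction

An unconditional basis turns a Banach space into a lattice of sequences. The same space may or may not also be a nonatomic lattice of functions. The space $L_p[0,1]$, $1<p<\infty$, has both structures, while $\ell_p$, $1\le p<\infty$, $p\ne2$, has only the first [1]. Kalton and Wojtaszczyk ([4], Theorem 2.4) showed that a space $Y$ with an unconditional basis admits an order-continuous nonatomic structure if and only if it is isomorphic to $Y(\ell_2)$. With work of Bourgain [2], this allowed them to rule out any nonatomic lattice structure on the Hardy space $H_1$. Structures which are not order-continuous were treated afterwards by McClaran [8].

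In this note we give a simpler proof of the criterion, in its full generality (Theorem 2.3). The only earlier proof known to us is the original one. It uses a gliding hump to construct operators $S:Y(\ell_2)\to Y$ and $T:Y\to Y(\ell_2)$ with $TS$ invertible, and ends with Pełczyński's decomposition method. We take this outline, and the two operators, from [4].

Most of the work in [4] goes into showing that $S$ and $T$ are bounded. That takes four applications of Krivine's lattice form of Grothendieck's inequality, two in the space and two in its dual, followed by a duality argument for mixed norms. We replace all of it by Lemma 2.1, whose proof is one display. The bound for $S$ is that lemma for a certain matrix, and the bound for $T$ is the same lemma for the transposed matrix. Krivine's inequality appears only after the criterion is proved, to translate it into the other form given in [4] (Corollary 2.4).

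Applying Khintchine's inequality in a lattice and in its dual at once is an old device; compare [7], Theorem 1.d.6. Lemma 2.1 is a matrix version of it. It is akin to the U-boundedness of Kalton and Weis ([3], Section 3), and to the matricial R-boundedness which Kriegler and Le Merdy [5] establish under Pisier's property $(\alpha)$. None of these results is used below.

## 2. Nonatomic lattices with unconditional bases

Scalars are real, $\sim$ denotes isomorphism of Banach spaces, and our reference for lattices is [7]. Order-continuity means that increasing order-bounded sequences converge in norm.

Throughout, $Y$ has an unconditional basis $(e_m)_{m=1}^\infty$ with coordinate functionals $(e_m^*)$, and is renormed so that the basis is 1-unconditional. For $A\subset\mathbb N$ let $P_A$ be the corresponding coordinate projection. For a scalar matrix $a=(a_{mn})_{m,n=1}^\infty$ put
$$\rho(a)=\sum_m\Big(\sum_n a_{mn}^2\Big)^{1/2}e_m .$$
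The space $Y(\ell_2)$ consists of the matrices with rows in $\ell_2$ for which this series converges, with the norm $\|a\|=\|\rho(a)\|$. The finitely supported matrices are dense in it.

We need two standard facts. The first is Khintchine's inequality for independent random signs $\varepsilon_j$:
$$\Big(\sum_j\xi_j^2\Big)^{1/2}\le\sqrt3\;\mathbb E\Big|\sum_j\varepsilon_j\xi_j\Big|. \tag{2.1}$$
With $F=\sum\varepsilon_j\xi_j$, it follows from $\mathbb EF^4\le3(\mathbb EF^2)^2$ and Hölder's inequality.

The second is the representation theorem ([7], Theorem 1.b.14). A separable order-continuous Banach lattice $X$ can be realized, for some probability measure $\mu$, as an order ideal of $L_1(\mu)$ containing $L_\infty(\mu)$. Every element of $X^*$ is then integration against a function $g$, and $\int|fg|\,d\mu\le\|f\|_X\|g\|_{X^*}$.

If $X$ is nonatomic, so is $\mu$, and repeated halving gives an orthonormal sequence $(r_k)$ of functions with values $\pm1$. By Bessel's inequality and the density of $L_2$ in $L_1$, we have $\int r_kw\,d\mu\to0$ for all $w\in L_1(\mu)$. Hence $r_kf\to0$ weakly for every $f\in X$.

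Suppose now that $Y$ is isomorphic to such an $X$. We identify the two spaces but keep the norm of $Y$. The elements of $Y$ and $Y^*$ are then functions, and for some constant $M$
$$\int|fg|\,d\mu\le M\|f\|\,\|g\|\qquad(f\in Y,\ g\in Y^*). \tag{2.2}$$
Multiplication by $h\in L_\infty(\mu)$ is a bounded operator on $Y$, which we also denote by $h$.

**Lemma 2.1.** *In this setting let $(P_i)$ and $(Q_j)$ be two finite families of coordinate projections, each corresponding to a family of pairwise disjoint sets. Let $h_{ij}\in L_\infty(\mu)$, and suppose that for almost every $t$ the matrix $(h_{ij}(t))$ is a contraction between Euclidean spaces. Then*
$$\Big\|\sum_{i,j}P_i\,h_{ij}\,Q_j\Big\|\le3M .$$

*Proof.* Take $f\in Y$ and $g\in Y^*$ of norm one, and put $f_j=Q_jf$ and $g_i=P_i^*g$. By unconditionality, $\sum\varepsilon_jf_j$ and $\sum\delta_ig_i$ have norm at most one for all choices of signs. Using (2.1) pointwise and then (2.2), we get
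$$
\begin{aligned}
\Big|\int\sum_{i,j}h_{ij}f_jg_i\,d\mu\Big|
&\le\int\Big(\sum_jf_j^2\Big)^{1/2}\Big(\sum_ig_i^2\Big)^{1/2}d\mu\\
&\le3\,\mathbb E_\varepsilon\mathbb E_\delta\int\Big|\sum_j\varepsilon_jf_j\Big|\,\Big|\sum_i\delta_ig_i\Big|\,d\mu\ \le\ 3M .
\end{aligned}
$$
The left side is $|g(\sum_{i,j} P_ih_{ij}Q_jf)|$. ∎

We can now prove the substantial half of the criterion.

**Theorem 2.2.** *If $Y$ is isomorphic to an order-continuous nonatomic Banach lattice, then $Y\sim Y(\ell_2)$.*

*Proof.* We first choose functions $s_{mn}$ with values $\pm1$, and a partition of $\mathbb N$ into finite intervals $A_{mn}$ with projections $P_{mn}$, such that
$$d_{mn}:=e_m^*(s_{mn}P_{mn}s_{mn}e_m)>\tfrac12\qquad(m,n\in\mathbb N).$$
Treat the pairs $(m,n)$ one at a time, and let $[1,N]$, possibly empty, be the set of indices already used. Since $(r_kf)$ is weakly null for every $f$,
$$e_m^*(r_kP_{[1,N]}r_ke_m)=\sum_{i\le N}e_i^*(r_ke_m)\,e_m^*(r_ke_i)<\tfrac12$$
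for some $k$. For this $k$ we have $e_m^*(r_kP_{[1,N']}r_ke_m)\to e_m^*(r_k^2e_m)=1$ as $N'\to\infty$. So we may take $s_{mn}=r_k$ and $A_{mn}=(N,N']$ with $N'$ large.

For a finitely supported matrix $a$, and for $y$ in the linear span of the basis, define
$$Sa=\sum_{m,n}a_{mn}P_{mn}s_{mn}e_m,\qquad (Ty)_{mn}=e_m^*(s_{mn}P_{mn}y).$$
Both $Sa$ and $Ty$ have finitely many nonzero coordinates, and $TSa=(d_{mn}a_{mn})$.

To bound these maps, write a finitely supported matrix as $a_{mn}=\alpha_mc_{mn}$, where $\alpha_m=(\sum_na_{mn}^2)^{1/2}$, and $c_{mn}=0$ if $\alpha_m=0$. With $Q_m=P_{\{m\}}$, set
$$U_a=\sum_{m,n}P_{mn}\,c_{mn}s_{mn}\,Q_m,\qquad V_a=\sum_{m,n}Q_m\,c_{mn}s_{mn}\,P_{mn}.$$
Since $\sum_nc_{mn}^2\le1$, the map $(\xi_m)_m\mapsto(c_{mn}s_{mn}(t)\xi_m)_{m,n}$ is a Euclidean contraction, and so is its transpose. Lemma 2.1 gives $\|U_a\|,\|V_a\|\le3M$ for every $a$. From $c_{mn}\alpha_m=a_{mn}$ and $\sum_nc_{mn}a_{mn}=\alpha_m$ we read off
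$$Sa=U_a\,\rho(a),\qquad \rho(Ty)=V_{Ty}\,y .$$
Thus $\|Sa\|\le3M\|a\|$ and $\|Ty\|\le3M\|y\|$. By density the maps extend to bounded operators $S:Y(\ell_2)\to Y$ and $T:Y\to Y(\ell_2)$.

Put $Z=Y(\ell_2)$. The operator $TS$ is invertible because $d_{mn}>\frac12$, so $Y\sim Z\oplus W$ for some $W$. Separating the odd columns from the even ones gives $Z\sim Z\oplus Z$. Separating the first column from the others gives $Z\sim Z\oplus Y$. Therefore
$$Y\sim Z\oplus W\sim Z\oplus Z\oplus W\sim Z\oplus Y\sim Z. \qquad ∎$$

**Theorem 2.3** (Kalton and Wojtaszczyk). *For a Banach space $Y$ with an unconditional basis the following are equivalent:*

1. *$Y$ is isomorphic to an order-continuous nonatomic Banach lattice;*
2. *$Y\sim Y(\ell_2)$.*

*Proof.* Theorem 2.2 shows that (1) implies (2). For the converse we argue as in [4]. Replacing $\ell_2$ in each row by the isometric space $L_2[0,1]$ identifies $Y(\ell_2)$ with $Y(L_2)$. This is the lattice of sequences $(f_m)$ in $L_2[0,1]$ for which $\sum\|f_m\|_2e_m$ converges, normed by the norm of that sum.

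It has no atoms because $L_2[0,1]$ has none. An increasing order-bounded sequence in its positive cone converges in each coordinate, and the order bound makes the tails uniformly small. The sequence therefore converges in norm, so $Y(L_2)$ is order-continuous. ∎

Theorem 2.3 of [4] states the necessity in terms of the square function of the nonatomic lattice rather than that of the basis. For an order-continuous lattice $X$, let $X(\ell_2)$ be the Banach space of sequences $(x_n)$ for which $(\sum_{n\le N}|x_n|^2)^{1/2}$ converges in $X$, normed by the norm of the limit. For the atomic lattice $Y$ this agrees with our earlier definition, the $x_n$ being the columns of the matrix.

The passage between the two formulations is the same as in [4]. It uses Krivine's inequality ([6]; [7], Theorem 1.f.14): if $R$ is a bounded operator between Banach lattices and $K_G$ is Grothendieck's constant, then
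$$\Big\|\Big(\sum_{n\le N}|Rx_n|^2\Big)^{1/2}\Big\|\le K_G\|R\|\,\Big\|\Big(\sum_{n\le N}|x_n|^2\Big)^{1/2}\Big\|. \tag{2.3}$$

**Corollary 2.4.** *Every order-continuous nonatomic Banach lattice $X$ which has an unconditional basis satisfies $X\sim X(\ell_2)$.*

*Proof.* Let $Y$ be $X$ with the atomic order and the equivalent norm given by the basis. Apply (2.3) to the identity in both directions. It shows that the norms of $X(\ell_2)$ and $Y(\ell_2)$ are equivalent on finitely nonzero sequences, which are dense in both spaces by order-continuity. Hence $X(\ell_2)\sim Y(\ell_2)\sim Y\sim X$ by Theorem 2.2. ∎

*Remark.* A reader who wants Corollary 2.4, and so needs (2.3) anyway, can skip even Lemma 2.1 and the operators $U_a,V_a$. Index the sequences in $X(\ell_2)$ by $\mathbb N^2$, and consider the two equivalent norms just described. For the norm coming from $X$, the map $J(y_{mn})=(s_{mn}y_{mn})$ is an isometry. For the norm coming from $Y$, the maps $y\mapsto(P_{mn}y)$ and $a\mapsto(a_{mn}e_m)$ identify $Y$ and $Y(\ell_2)$ isometrically with two bands. Each of $S$ and $T$ is the restriction of $J$ to one band followed by the projection onto the other, and is therefore bounded.
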